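\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cI}{\mathcal I}
\newcommand{\cW}{\mathcal W}
\newcommand{\al}{\alpha}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\jb}[1]{\langle #1\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Quadratic Schr\"odinger equation with fractional noise]{A short proof of local well-posedness for a quadratic Schr\"odinger equation with fractional noise}
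\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\subjclass[2020]{60H15; 35Q55; 60G22}
\keywords{Stochastic Schr\"odinger equation, fractional noise, Wick renormalization, local smoothing.}

\begin{abstract}
Deya, Schaeffer and Thomann proved local well-posedness for a Schr\"odinger equation with a localized quadratic nonlinearity and an additive space-time fractional noise. We give a simpler proof of their theorem, including the construction of the stochastic objects. In the rough regime, the singular source terms have compact support, so the dual form of local smoothing sends them into $L^2$. The quadratic term is then handled by interpolation and H\"older's inequality, in the same way in dimensions one, two and three. The argument also covers all the Hurst indices for which these authors constructed the Wick square.
\end{abstract}

\maketitle

\section{Introduction and main results}

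\subsection{General introduction}
This paper is about the equation
\begin{equation}\label{eq:main}
\left\{
\begin{array}{l}
i\partial_t u-\Delta u=\rho^2|u|^2+\dot B\,,\quad t\in[0,T]\,,\ x\in\R^d\,,\\
u_0=\phi\,.
\end{array}
\right.
\end{equation}
Here $\rho$ is a test function, that is an element of $\cC_c^\infty(\R^d;\R)$, and $\dot B=\partial_t\partial_{x_1}\cdots\partial_{x_d}B$ for a fractional Brownian sheet $B$ of index $H=(H_0,\dots,H_d)\in(0,1)^{d+1}$. The regularity of the problem is measured by
$$\al_H:=2H_0+H_1+\dots+H_d-(d+1)<1\,.$$
Informally, the result is the following.

\begin{theorem}\label{thm:loose}
Let $1\le d\le3$.

\noindent $(i)$ If $\al_H>0$, then almost surely \eqref{eq:main} is locally well-posed for data in a Sobolev space of positive order.

\noindent $(ii)$ If $-\frac14<\al_H\le0$, then almost surely the Wick renormalization of \eqref{eq:main} is locally well-posed for data in a Sobolev space of negative order.
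\end{theorem}

Theorems~\ref{thm:reg} and~\ref{thm:rough} give the precise statements. Theorem~\ref{thm:loose} is due to Deya, Schaeffer and Thomann~\cite{DST}, except that in $(ii)$ they require $\rho$ to be a tensor product and $\al_H>-\al_d$, where
\begin{equation}\label{eq:alphad}
\al_1=\tfrac3{20}\,,\qquad \al_2=\tfrac1{10}\,,\qquad \al_3=\tfrac1{24}\,.
\end{equation}
Our purpose is a simpler proof, and the wider range is a by-product. No result of~\cite{DST} is used in the proofs.

\smallskip

We keep the formulation of the problem given in~\cite{DST}. It rests on the first-order expansion of Bourgain~\cite{Bou} and Da Prato--Debussche~\cite{DPD}, as developed for wave equations in~\cite{Deya,GKO}. The closest later work that we know of is that of Schaeffer~\cite{Sch}, who applies the scheme of~\cite{DST} to a noise that is white in time. By means of an additional stochastic smoothing estimate, he allows linear solutions of any regularity above $-\frac14$, $-\frac16$, $-\frac1{12}$ for $d=1,2,3$. This is done for a modified equation, in which the cut-off is moved outside the Duhamel integral of the Wick square. On the circle, where there is no local smoothing, see~\cite{DFT}.

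\smallskip

Our deterministic tools are classical. Local smoothing for the Schr\"odinger group goes back to Constantin--Saut, Sj\"olin and Vega~\cite{CS,Sjo,Vega}. Combining its dual form with the argument of Christ and Kiselev~\cite{CK} is a well-known way to prove Strichartz estimates for perturbed linear equations~\cite{RS,ST}. We apply this device to the stochastic terms of \eqref{eq:main}, which reduces the rough case to a variant of Tsutsumi's $L^2$ argument~\cite{Tsu}.

\subsection{Step 1: The linear equation}
Let $B_n$, $n\ge1$, be the frequency truncation of $B$ used in~\cite{DST}, and let $\Psi_n$ be the associated solution of
$$i\partial_t\Psi_n-\Delta\Psi_n=\dot B_n\,,\qquad \Psi_n(0)=0\,.$$
These are smooth Gaussian fields, given by \eqref{eq:Bn} and \eqref{eq:Psin} below. Our notation for function spaces is collected in Section~\ref{sec:not}.

\begin{proposition}\label{prop:psi}
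Let $d\ge1$, $T>0$ and $H\in(0,1)^{d+1}$. There is a distribution-valued process $\Psi$ such that, almost surely, $\chi\Psi_n\to\chi\Psi$ in $\cC_T\cW^{-\al,p}$ for all test functions $\chi$, all $\al>-\al_H$ and all $2\le p\le\infty$.
\end{proposition}

\subsection{Step 2: Interpretation of the equation}
We distinguish the \emph{regular case}
\begin{equation}\label{H1}\tag{\textbf{H1}}
\al_H>0\,,
\end{equation}
in which $\Psi$ is a function, from the \emph{rough case}
\begin{equation}\label{H2}\tag{\textbf{H2}}
-\tfrac14<\al_H\le0\,.
\end{equation}
In the latter, $|\Psi|^2$ is replaced with the limit of the Wick squares $\Psi_n^{(2)}:=|\Psi_n|^2-\E|\Psi_n|^2$.

\begin{proposition}\label{prop:wick}
Let $d\ge1$, $T>0$ and assume \eqref{H2}. There is a distribution-valued process $\Psi^{(2)}$ such that, almost surely, $\chi\Psi^{(2)}_n\to\chi\Psi^{(2)}$ in $\cC_T\cW^{-2\al,p}$ for all test functions $\chi$, all $\al>-\al_H$ and all $2\le p\le\infty$.
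\end{proposition}

Write $S_t:=e^{-it\Delta}$ and $\cG(F)_t:=-i\int_0^tS_{t-\tau}F_\tau\,d\tau$.

\begin{definition}\label{def:sol}
Under \eqref{H1}, $u$ is a solution of \eqref{eq:main} if $v:=u-\Psi$ satisfies
$$v=S\phi+\cG\big(|\rho v+\rho\Psi|^2\big)\,.$$
Under \eqref{H2}, $u$ is a Wick solution of \eqref{eq:main} if $v:=u-\Psi$ satisfies
$$v=S\phi+\cG\big(|\rho v|^2+\overline{\rho v}\cdot\rho\Psi+\rho v\cdot\overline{\rho\Psi}+\rho^2\Psi^{(2)}\big)\,.$$
The approximate solutions $u_n=\Psi_n+v_n$ are defined in the same way from $\Psi_n$ and $\Psi^{(2)}_n$.
\end{definition}

\subsection{Step 3: Local well-posedness}

\begin{theorem}[Regular case]\label{thm:reg}
Let $1\le d\le4$, $0<\beta<\al_H$, and set
$$p:=\frac{12}{d-\beta}\,,\qquad q:=\frac{6d}{2d+\beta}\,,\qquad X^\beta(T):=\cC_TH^\beta\cap L^p_T\cW^{\beta,q}\,.$$
Almost surely, for every $\phi\in H^\beta$ there is $T_0>0$ with the following properties.

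\noindent $(i)$ Equation \eqref{eq:main} has exactly one solution $u$ in $\Psi+X^\beta(T_0)$.

\noindent $(ii)$ For each $n\geq 1$ there is exactly one approximate solution $u_n$ in $\Psi_n+X^\beta(T_0)$, and $\chi u_n\to\chi u$ in $\cC_{T_0}H^\beta$ for every test function $\chi$.
\end{theorem}

\begin{theorem}[Rough case]\label{thm:rough}
Let $1\le d\le3$, assume \eqref{H2}, fix
\begin{equation}\label{eq:s}
0\le s<\min\Big(\frac{4-d}8\,,\ \frac12+\al_H\Big)\,,
\end{equation}
and set
$$Y_s(T):=\cC_TH^{-s}\cap L_T^{8/d}\cW^{-s,4}\cap L^2_TH_\rho^{\frac12-s}\,.$$
Almost surely, for every $\phi\in H^{-s}$ there is $T_0>0$ with the following properties.

\noindent $(i)$ Equation \eqref{eq:main} has exactly one Wick solution $u$ in $\Psi+Y_s(T_0)$. Moreover $u-\Psi-S\phi\in\cC_{T_0}L^2$.

\noindent $(ii)$ For each $n\geq 1$ there is exactly one approximate solution $u_n$ in $\Psi_n+Y_s(T_0)$, and $\chi(u_n-u)\to0$ in $\cC_{T_0}H^{-\al}$ for every test function $\chi$ and every $\al>-\al_H$.
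\end{theorem}

\begin{remark}
Theorem~\ref{thm:reg} is~\cite[Theorem 1.10]{DST}. To recover~\cite[Theorem 1.11]{DST}, let $0\le-\al_H<\al<\al_d$ and take $s=2\al$. By \eqref{eq:alphad} we have $2\al_d<\frac{4-d}8$ and $s-\al_H<3\al_d<\frac12$, so \eqref{eq:s} holds. Then $Y_s(T)$ is the space
$$\cC_TH^{-2\al}\cap L^p_T\cW^{-2\al,q}\cap L_T^{1/\kappa}H_\rho^{-2\al+\kappa}$$
of that theorem, and the parameters whose existence it asserts are $\kappa=\frac12$ and $(p,q)=(\frac8d,4)$.
\end{remark}

The proof differs from that of~\cite{DST} in three places.

\smallskip

\noindent $\bullet$ \emph{The fixed point in the rough case.} In~\cite{DST} the term $|\rho v|^2$ is estimated with a positive number of derivatives. This calls for the fractional Leibniz rule, for a separate argument in each dimension, and for the endpoint Strichartz estimate when $d=3$. Here one linear estimate (Lemma~\ref{lem:duhamel}) sends every source term into the space $Y_0(T)$, which is at the level of $L^2$, and no derivative falls on $|\rho v|^2$.

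\smallskip

\noindent $\bullet$ \emph{The stochastic objects.} We never estimate a time increment. The differences between successive approximations decay geometrically at fixed time. A time derivative costs a factor $4^n$, which a high moment absorbs. Both objects are thus obtained together from the single decay bound \eqref{eq:gamma}, with no covariance expansion and no Kolmogorov or Garsia--Rodemich--Rumsey argument.

\smallskip

\noindent $\bullet$ \emph{The auxiliary estimates.} The commutator estimate follows from Young's inequality instead of the Coifman--Meyer theorem. The product and smoothing estimates of the rough case, which are quoted in~\cite{DST}, are needed here only in forms that we prove in a few lines.

\smallskip

The deterministic estimate in the regular case was already short. It is the standard one of~\cite{CW,DST}, and we include it for completeness.

\subsection{Notations}\label{sec:not}
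We set $\jb{y}:=(1+|y|^2)^{1/2}$ and $J:=(\mathrm{Id}-\Delta)^{1/2}$. The space $\cW^{\sigma,p}$ on $\R^d$ has norm $\|J^\sigma f\|_{L^p}$, and $H^\sigma:=\cW^{\sigma,2}$. The local space $H^\sigma_\rho$ is defined by the seminorm $\|\rho J^\sigma f\|_{L^2}$. We abbreviate $\cC_TV:=\cC([0,T];V)$ and $L^p_TV:=L^p([0,T];V)$, and an intersection carries the sum of the norms. The conjugate exponent of $p$ is $p'$. We often use Peetre's inequality $\jb{y}^\sigma\lesssim\jb{z}^\sigma\jb{y-z}^{|\sigma|}$.

\smallskip

The following facts are standard for $1<p,p_0,p_1<\infty$ (see~\cite[Chapter 6]{BL}). Multiplication by a test function is bounded on $\cW^{\sigma,p}$. One has $\cW^{\sigma,p}\subset\cW^{\tilde\sigma,q}$ if $p\le q\le\infty$ and $\sigma-\tilde\sigma>\frac dp-\frac dq$. Finally, for $0\le\vartheta\le1$,
\begin{equation}\label{eq:interp}
\|f\|_{\cW^{\sigma,p}}\lesssim\|f\|_{\cW^{\sigma_0,p_0}}^{\vartheta}\|f\|_{\cW^{\sigma_1,p_1}}^{1-\vartheta}\quad\text{if }\ \big(\sigma,\tfrac1p\big)=\vartheta\big(\sigma_0,\tfrac1{p_0}\big)+(1-\vartheta)\big(\sigma_1,\tfrac1{p_1}\big)\,.
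\end{equation}
Apart from these, the proofs quote only the moment bound \eqref{eq:hyper} for Wiener integrals, the non-endpoint Strichartz estimates and, in the regular case, the fractional Leibniz rule.

\subsection{Outline}
Section~\ref{sec:sto} contains all the probability. Theorems~\ref{thm:reg} and~\ref{thm:rough} are proved in Sections~\ref{sec:reg} and~\ref{sec:rough}. Two classical linear estimates are proved in the appendix.

\section{Stochastic constructions}\label{sec:sto}

Let $W$ be a real white noise on $\R^{1+d}$, and write $\zeta=(\xi,\eta)\in\R\times\R^d$ for the frequency variable. For complex $f\in L^2(\R^{1+d})$ let $\cI_1(f):=\int f(\zeta)\,\widehat W(d\zeta)$, normalized so that $\E|\cI_1(f)|^2=\|f\|_{L^2}^2$. Let $\cI_2$ be the double Wiener integral in Fourier variables. It is the bounded linear map on $L^2(\R^{1+d}\times\R^{1+d})$ such that
$$\cI_2(f\otimes\bar g)=\cI_1(f)\overline{\cI_1(g)}-\E\big[\cI_1(f)\overline{\cI_1(g)}\big]\,.$$
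By hypercontractivity (see~\cite[Sections 1.1 and 1.4]{Nua}),
\begin{equation}\label{eq:hyper}
\|\cI_m(G)\|_{L^k(\Omega)}\le C_k\|G\|_{L^2}\,,\qquad m=1,2\,,\quad 2\le k<\infty\,.
\end{equation}

The field $B_n$ is obtained by restricting the harmonizable representation of $B$ to the set $D_n:=\{|\xi|\le4^n,\ |\eta|\le2^n\}$:
\begin{equation}\label{eq:Bn}
B_n(t,x):=c_H\int_{D_n}\frac{e^{it\xi}-1}{|\xi|^{H_0+\frac12}}\prod_{j=1}^d\frac{e^{ix_j\eta_j}-1}{|\eta_j|^{H_j+\frac12}}\,\widehat W(d\zeta)\,.
\end{equation}
As in~\cite{DST}, the linear equation is solved one frequency at a time:
\begin{equation}\label{eq:Psin}
\Psi_n(t,x):=\cI_1\big(\one_{D_n}\,g_t\,e^{ix\cdot\eta}\big)\,,\qquad g_t(\zeta):=c_H\,i^d\,\frac{\xi}{|\xi|^{H_0+\frac12}}\prod_{j=1}^d\frac{\eta_j}{|\eta_j|^{H_j+\frac12}}\ \gamma_t(\zeta)\,,
\end{equation}
where $\gamma_t(\zeta):=\int_0^te^{i(t-\tau)|\eta|^2+i\tau\xi}\,d\tau$. Since $D_n$ is bounded, the kernel in \eqref{eq:Psin} is a smooth $L^2$-valued function of $(t,x)$. Hence $\Psi_n$ and $\Psi_n^{(2)}$ have smooth versions, and both differentiation and integration against test functions can be performed on the kernels.

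\subsection{Preliminary estimates}
Fix $T>0$. We have $|\gamma_t|\le\min\big(t,2|\xi-|\eta|^2|^{-1}\big)$ and $\partial_t\gamma_t=i|\eta|^2\gamma_t+e^{it\xi}$. Therefore
\begin{equation}\label{eq:gamma}
|\gamma_t(\zeta)|+4^{-n}|\partial_t\gamma_t(\zeta)|\lesssim\jb{\xi-|\eta|^2}^{-1}\qquad\text{for }\zeta\in D_{n+1}\,,\ t\in[0,T]\,.
\end{equation}
Fix $\al>-\al_H$ and put $h:=1-2H_0\in(-1,1)$. Choose $0<\eps<1-|h|$ so small that $a:=\eps-\al_H<\al$. Define
$$M(\zeta):=\jb{\eta}^2\jb{\xi-|\eta|^2}\,,\qquad \mu(d\zeta):=M(\zeta)^\eps\,\frac{|\xi|^h\prod_{j}|\eta_j|^{1-2H_j}}{\jb{\xi-|\eta|^2}^2}\,d\zeta\,.$$
Note that $M\ge\max(1,|\xi|,|\eta|^2)$, so that $M\ge4^n$ outside $D_n$.

\begin{lemma}\label{lem:mu}
One has $\int\jb{\eta}^{-2\al}\mu(d\zeta)<\infty$. If $\al_H\le0$ and $\al<\frac14$, then also
$$\iint\jb{\eta-\tilde\eta}^{-4\al}\mu(d\zeta)\mu(d\tilde\zeta)<\infty\,.$$
\end{lemma}

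\begin{proof}
For $r\ge0$ we have
$$\int_\R|\xi|^h\jb{\xi-r^2}^{\eps-2}\,d\xi\lesssim\jb{r^2}^{\eps-2}+\jb{r^2}^h\int_\R\jb{\xi-r^2}^{|h|+\eps-2}\,d\xi\lesssim\jb{r}^{2h}\,.$$
Here the first term accounts for $|\xi|\le1$, and the second one for $|\xi|>1$ through Peetre's inequality. In polar coordinates, the image of $\mu$ under $\zeta\mapsto|\eta|$ therefore has a density
$$\nu(r)\lesssim r^{2(d-H_1-\dots-H_d)-1}\jb{r}^{2h+2\eps}\,.$$
Thus $\nu$ is integrable near $0$, and $\nu(r)\lesssim r^{2a-1}$ for $r\ge1$. As $a<\al$, the first claim follows.

For the second claim we have $0<a<\al<\frac14$. By symmetry and the inequality $|\eta-\tilde\eta|\ge||\eta|-|\tilde\eta||$, it suffices to bound $\iint_{\tilde r\le r}\jb{r-\tilde r}^{-4\al}\nu(r)\nu(\tilde r)\,dr\,d\tilde r$. The region $r\le2$ has finite mass. For $r>2$,
$$\int_0^r\jb{r-\tilde r}^{-4\al}\nu(\tilde r)\,d\tilde r\lesssim r^{-4\al}+\int_0^r(r-\tilde r)^{-4\al}\,\tilde r^{\,2a-1}\,d\tilde r\lesssim r^{2a-4\al}\,,$$
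and $\int_2^\infty r^{4(a-\al)-1}dr<\infty$.
\end{proof}

\subsection{Proof of Propositions~\ref{prop:psi} and~\ref{prop:wick}}
Let $Z_n:=\Psi_n$ if $m=1$, and $Z_n:=\Psi_n^{(2)}$ if $m=2$. In the second case we may assume that $\al<\frac14$, by \eqref{H2}. In both cases
$$Z_n(t,x)=\cI_m\big(\one_{D_n^m}\,G_t\,e_\lambda(x)\big)\,,\qquad e_\lambda(x):=e^{ix\cdot\lambda}\,,$$
where $(G_t,\lambda)=(g_t,\eta)$ if $m=1$, and $(G_t,\lambda)=(g_t\otimes\bar g_t,\eta-\tilde\eta)$ if $m=2$.

\smallskip

\noindent\textbf{Step 1: Fixed time.}
On $A_n:=D_{n+1}^m\setminus D_n^m$, at least one of the $m$ variables satisfies $M\ge4^n$. By \eqref{eq:gamma} and Lemma~\ref{lem:mu},
\begin{equation}\label{eq:An}
\int_{A_n}\big(|G_t|+4^{-n}|\partial_tG_t|\big)^2\jb{\lambda}^{-2m\al}\lesssim4^{-n\eps}\int\jb{\lambda}^{-2m\al}\,d\mu^{\otimes m}\lesssim4^{-n\eps}\,.
\end{equation}
Fix a test function $\chi$ and $2\le p<\infty$, and set $V:=\cW^{-m\al,p}$. The Hausdorff--Young and Peetre inequalities give
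$$\|\chi e_\lambda\|_V\lesssim\big\|\jb{\,\cdot+\lambda}^{-m\al}\,\widehat\chi\,\big\|_{L^{p'}}\lesssim\jb{\lambda}^{-m\al}\,.$$
Let $\delta_n:=\chi(Z_{n+1}-Z_n)$, so that $J^{-m\al}\delta_n(t,x)=\cI_m\big(\one_{A_n}G_t\,J^{-m\al}(\chi e_\lambda)(x)\big)$. For $k\ge p$ we use Minkowski's inequality, then \eqref{eq:hyper} and Minkowski's inequality again, and finally \eqref{eq:An}:
$$\big(\E\|\delta_n(t)\|_V^k\big)^{\frac1k}\le\Big\|\,\|J^{-m\al}\delta_n(t,x)\|_{L^k(\Omega)}\Big\|_{L^p_x}\lesssim\Big(\int_{A_n}|G_t|^2\,\|\chi e_\lambda\|_V^2\Big)^{\frac12}\lesssim2^{-n\eps}\,.$$
With $\partial_tG_t$ in place of $G_t$, the same chain gives $\big(\E\|\partial_t\delta_n(t)\|_V^k\big)^{1/k}\lesssim4^n2^{-n\eps}$.

\smallskip

\noindent\textbf{Step 2: Supremum in time.}
Since $\delta_n(0)=0$, H\"older's inequality yields
$$\E\sup_{t\le T}\|\delta_n(t)\|_V^k\le k\int_0^T\E\Big[\|\delta_n(t)\|_V^{k-1}\|\partial_t\delta_n(t)\|_V\Big]\,dt\lesssim2^{-n(k\eps-2)}\,.$$
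Taking $k>2/\eps$, we get $\sum_n\E\|\delta_n\|_{\cC_TV}<\infty$. Hence $\chi Z_n$ converges almost surely in $\cC_TV$.

\smallskip

\noindent\textbf{Step 3: Conclusion.}
Take test functions $\chi_j$ equal to $1$ on the ball of radius $j$. On a single event of probability one, Step~2 applies to all the $\chi_j$, all integers $p\ge2$ and all rational $\al$ in the allowed range. On this event $Z_n(t)$ converges in $\mathcal D'(\R^d)$, which defines the limit process. Any test function satisfies $\chi=\chi\chi_j$ for large $j$, so the convergence extends to every $\chi$. The Sobolev embedding then extends it to every $\al>-\al_H$ and $2\le p\le\infty$, with H\"older's inequality for the non-integer values of $p$. \qed

\section{Deterministic analysis under condition \texorpdfstring{\eqref{H1}}{(H1)}}\label{sec:reg}

From now on $0<T\le1$, and all the constants are independent of $T$.

\subsection{Two classical estimates}
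We call $(p,q)$ \emph{admissible} if $2<p\le\infty$, $2\le q<\infty$ and $\frac2p+\frac dq=\frac d2$.

\begin{lemma}[Strichartz estimates, {\cite[Theorem 2.3.3]{Caz}}]\label{lem:stri}
If $(p,q)$ is admissible and $\sigma\in\R$, then
$$\|Sf+\cG(F)\|_{\cC_TH^\sigma\cap L^p_T\cW^{\sigma,q}}\lesssim\|f\|_{H^\sigma}+\|F\|_{L^{p'}_T\cW^{\sigma,q'}}\,.$$
\end{lemma}

\begin{lemma}[Leibniz rule, {\cite[Chapter 2, Proposition 1.1]{Tay}}]\label{lem:leib}
If $\beta>0$, $1<r,q,\ell<\infty$ and $\frac1r=\frac1q+\frac1\ell$, then
$$\|fg\|_{\cW^{\beta,r}}\lesssim\|f\|_{\cW^{\beta,q}}\|g\|_{L^\ell}+\|f\|_{L^\ell}\|g\|_{\cW^{\beta,q}}\,.$$
\end{lemma}

\subsection{The main estimate}
In the setting of Theorem~\ref{thm:reg}, let
$$X(T):=X^\beta(T)\,,\qquad \cE(T):=\cC_T\cW^{\beta,q}\,,\qquad N(v,\Theta):=|\rho v+\Theta|^2\,.$$

\begin{proposition}\label{prop:reg}
One has $S\phi\in X(1)$. Moreover there are $C,\eps>0$ such that
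\begin{equation}\label{eq:key}
\big\|\cG\big(N(v,\Theta)-N(\tilde v,\tilde\Theta)\big)\big\|_{X(T)}\le CRT^\eps\big(\|v-\tilde v\|_{X(T)}+\|\Theta-\tilde\Theta\|_{\cE(T)}\big)
\end{equation}
whenever $v,\tilde v\in X(T)$ and $\Theta,\tilde\Theta\in\cE(T)$ have norms at most $R$.
\end{proposition}

\begin{proof}
The pair $(p,q)$ is admissible, so $S\phi\in X(1)$. Let $\ell:=\frac{3d}{d-\beta}$. Then $\frac1{q'}=\frac1q+\frac1\ell$ and $\frac dq-\frac d\ell=\frac\beta2$, so that $\cW^{\beta,q}\subset L^\ell$. By Lemmas~\ref{lem:stri} and~\ref{lem:leib} and H\"older's inequality in time,
$$\|\cG(f\bar g)\|_{X(T)}\lesssim\|f\bar g\|_{L^{p'}_T\cW^{\beta,q'}}\lesssim T^{1-\frac3p}\|f\|_{L^p_T\cW^{\beta,q}}\|g\|_{L^p_T\cW^{\beta,q}}\,.$$
Since $p>3$, estimate \eqref{eq:key} follows from $|f|^2-|g|^2=(f-g)\bar f+g\,\overline{(f-g)}$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:reg}}\label{sec:fixed}
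Set $\Theta_n:=\rho\Psi_n$ and $\Theta_\infty:=\rho\Psi$. By Proposition~\ref{prop:psi} with $\al=-\beta$, almost surely $\Theta_n\to\Theta_\infty$ in $\cE(1)$. The rest of the proof is the contraction principle. It relies only on this convergence and on Proposition~\ref{prop:reg}, and it will serve again in the rough case.

\smallskip

\noindent\textbf{Existence and convergence.}
Let $R:=1+2\|S\phi\|_{X(1)}+\sup_n\|\Theta_n\|_{\cE(1)}$, and let $T_0\in(0,1]$ be maximal with $CRT_0^\eps\le\frac14$. By \eqref{eq:key} and $N(0,0)=0$, each of the maps
$$v\mapsto S\phi+\cG\big(N(v,\Theta_n)\big)\,,\qquad 1\le n\le\infty\,,$$
sends the closed ball of radius $R$ in $X(T_0)$ to itself and is $\frac14$-Lipschitz there. Call $v_n$ its fixed point. By \eqref{eq:key} again,
$$\|v_n-v_\infty\|_{X(T_0)}\le\tfrac13\|\Theta_n-\Theta_\infty\|_{\cE(1)}\longrightarrow0\,.$$

\smallskip

\noindent\textbf{Uniqueness.}
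Let $v,\tilde v\in X(T_0)$ solve the same one of these equations, with no restriction on their norms. Let $t_0$ be the largest time such that $v=\tilde v$ on $[0,t_0]$, and suppose that $t_0<T_0$. The Duhamel integral for $v-\tilde v$ then starts at $t_0$. Applying \eqref{eq:key} to the functions translated by $t_0$, we obtain
$$\|(v-\tilde v)(t_0+\cdot)\|_{X(\delta)}\le C'\delta^\eps\,\|(v-\tilde v)(t_0+\cdot)\|_{X(\delta)}\,,\qquad 0<\delta\le T_0-t_0\,,$$
with $C'$ independent of $\delta$. For small $\delta$ this contradicts the definition of $t_0$.

\smallskip

The theorem follows with $u:=\Psi+v_\infty$ and $u_n:=\Psi_n+v_n$, since $\chi\Psi_n\to\chi\Psi$ in $\cC_{T_0}H^\beta$. \qed

\section{Deterministic analysis under condition \texorpdfstring{\eqref{H2}}{(H2)}}\label{sec:rough}

In this section $1\le d\le3$ and $s$ satisfies \eqref{eq:s}. We write $K:=\operatorname{supp}\rho$. A subscript $K$ on a Sobolev space denotes the closed subspace of distributions supported in $K$.

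\subsection{Pointwise multiplication}
The mixed terms in Definition~\ref{def:sol} are given a meaning by the following form of a standard product rule.

\begin{lemma}\label{lem:prod}
Let $0<\al<\sigma\le1$ and $\psi\in\cW^{-\al,\infty}$. Multiplication by $\psi$ extends from Schwartz functions to $H^\sigma$, and
$$\|\psi f\|_{H^{-\sigma}}\lesssim\|\psi\|_{\cW^{-\al,\infty}}\|f\|_{H^\sigma}\,.$$
\end{lemma}

\begin{proof}
Let $f,g$ be Schwartz functions of norm $1$ in $H^\sigma$, and set $F:=fg$. Since $\langle\psi f,g\rangle=\langle J^{-\al}\psi,J^\al F\rangle$, it suffices to show that $\|J^\al F\|_{L^1}\lesssim1$. By Plancherel's theorem, $\|f(\cdot-y)-f\|_{L^2}\lesssim|y|^\sigma$, and likewise for $g$. The Cauchy--Schwarz inequality then gives $\|F\|_{L^1}\le1$ and $\|F(\cdot-y)-F\|_{L^1}\lesssim|y|^\sigma$. Averaging in $y$ against the heat kernel, we get $\|F-e^{-\tau}e^{\tau\Delta}F\|_{L^1}\lesssim\min(1,\tau^{\sigma/2})$. As $0<\al<\sigma$, the claim follows from the identity
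\[J^\al F=c_\al\int_0^\infty\big(F-e^{-\tau}e^{\tau\Delta}F\big)\,\frac{d\tau}{\tau^{1+\al/2}}\,.\qedhere\]
\end{proof}

\subsection{Local smoothing}
The next two lemmas are proved in the appendix. In both of them, $\chi$ is an arbitrary test function.

\begin{lemma}\label{lem:comm}
For $0\le\sigma\le1$, one has $\|J^\sigma(\chi f)-\chi J^\sigma f\|_{L^2}\lesssim\|f\|_{H^{\sigma-1}}$.
\end{lemma}

\begin{lemma}\label{lem:smooth}
For $0<\sigma\le\frac12$, one has $\|\chi J^{1/2}Sf\|_{L^2_TL^2}+\|\chi Sf\|_{L_T^{1/\sigma}H^\sigma}\lesssim\|f\|_{L^2}$.
\end{lemma}

Lemma~\ref{lem:stri} for the admissible pair $(\frac8d,4)$, together with Lemma~\ref{lem:smooth} for $f=J^{-s}\phi$, gives
\begin{equation}\label{eq:free}
\|S\phi\|_{Y_s(T)}\lesssim\|\phi\|_{H^{-s}}\,.
\end{equation}
By Lemma~\ref{lem:comm} we may, and do, replace the norm of $Y_s(T)$ with the equivalent norm
$$\|v\|_{Y_s(T)}:=\|v\|_{\cC_TH^{-s}}+\|v\|_{L_T^{8/d}\cW^{-s,4}}+\|\rho v\|_{L^2_TH^{1/2-s}}\,.$$
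In particular $Y_s(T)$ is a Banach space, and $Y_0(T)\subset Y_s(T)$ uniformly in $T$.

\subsection{The Duhamel operator}
The following lemma is the heart of the proof. It says that a compactly supported source may have any regularity above $-\frac12$ and still produce a solution at the level of $L^2$. The proof is the dyadic argument of~\cite{CK}, which is especially simple here because there is room in the time exponent.

\begin{lemma}\label{lem:duhamel}
Assume that one of the following holds:

\noindent $(a)$ $E=L^{q'}$, and $(p,q)$ is admissible;

\noindent $(b)$ $E=H_K^{-\sigma}$ and $p=1/\sigma$, with $0<\sigma<\frac12$.

\noindent Then for every $r>p'$ there is $\eps>0$ such that $\|\cG(F)\|_{Y_0(T)}\lesssim T^\eps\|F\|_{L^r_TE}$.
\end{lemma}

\begin{proof}
Since $p'<2$ and $T\le1$, we may assume that $r\le2$. Set $\eps:=\frac1{p'}-\frac1r$. For an interval $I\subset[0,T]$ let $F_I:=\int_IS_{-\tau}F_\tau\,d\tau$, which is a Bochner integral in $H^{-d}$. For a Schwartz function $f$, the $L^2$ pairing satisfies
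$$|(F_I,f)|=\Big|\int_I(F_\tau,S_\tau f)\,d\tau\Big|\lesssim\|F\|_{L^{p'}(I;E)}\|f\|_{L^2}\,.$$
In case $(a)$ this is the Strichartz estimate for $Sf$. In case $(b)$ we replace $S_\tau f$ with $\chi S_\tau f$, where $\chi=1$ near $K$, and use Lemma~\ref{lem:smooth}. By H\"older's inequality,
\begin{equation}\label{eq:FI}
\|F_I\|_{L^2}\lesssim|I|^\eps\|F\|_{L^r(I;E)}\,.
\end{equation}
As $i\cG(F)_t=S_tF_{[0,t]}$, this proves that $\cG(F)\in\cC_TL^2$, with the required bound.

Let $\mathcal D_k$ be the partition of $[0,T)$ into $2^k$ intervals of equal length, and let $I^-$ and $I^+$ be the left and right halves of $I$. By the binary expansion of $t/T$, the interval $[0,t)$ is the disjoint union of the $I^-$ over all dyadic $I$ such that $t\in I^+$. Hence, with convergence in $L^2$ for each $t<T$,
$$i\cG(F)_t=\sum_{k\ge0}U_k(t)\,,\qquad U_k(t):=\sum_{I\in\mathcal D_k}\one_{I^+}(t)\,S_tF_{I^-}\,.$$
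The terms of $U_k$ are free solutions restricted to disjoint time intervals, and the time exponents $\frac8d$ and $2$ are both at least $r$. So Lemmas~\ref{lem:stri} and~\ref{lem:smooth}, followed by \eqref{eq:FI}, give
$$\|U_k\|_{L_T^{8/d}L^4}+\|\rho U_k\|_{L^2_TH^{1/2}}\lesssim\Big(\sum_{I\in\mathcal D_k}\|F_{I^-}\|_{L^2}^r\Big)^{\frac1r}\lesssim(2^{-k}T)^\eps\|F\|_{L^r_TE}\,.$$
It remains to sum over $k$.
\end{proof}

\subsection{The main estimate}
By \eqref{H2} and \eqref{eq:s}, we can fix $\al$ such that
$$0\le-\al_H<\al<\min\big(\tfrac14,\tfrac12-s\big)\,.$$
Let $\cE(T):=\cC_T\cW_K^{-\al,\infty}\times\cC_TH_K^{-2\al}$, and for $\Theta=(\psi,\theta)\in\cE(T)$ set
$$N(v,\Theta):=|\rho v|^2+\overline{\rho v}\,\psi+\rho v\,\bar\psi+\theta\,.$$

\begin{proposition}\label{prop:rough}
There are $C,\eps>0$ such that
\begin{equation}\label{eq:key2}
\big\|\cG\big(N(v,\Theta)-N(\tilde v,\tilde\Theta)\big)\big\|_{Y_0(T)}\le CRT^\eps\big(\|v-\tilde v\|_{Y_s(T)}+\|\Theta-\tilde\Theta\|_{\cE(T)}\big)
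\end{equation}
whenever $R\ge1$, and $v,\tilde v\in Y_s(T)$ and $\Theta,\tilde\Theta\in\cE(T)$ have norms at most $R$.
\end{proposition}

\begin{proof}
The map $N$ is a sum of linear and bilinear terms over $\R$. It is thus enough to bound each of them in a space $L^r_TE$ to which Lemma~\ref{lem:duhamel} applies.

\smallskip

\noindent\textbf{Bound on the terms involving $\Theta$.}
These terms are supported in $K$. Lemma~\ref{lem:prod} with $\sigma=\min(2\al,\frac12-s)>\al$ gives
$$\|\overline{\rho v}\,\psi+\rho v\,\bar\psi+\theta\|_{L^2_TH^{-2\al}}\lesssim\|\psi\|_{\cC_T\cW^{-\al,\infty}}\|\rho v\|_{L^2_TH^{1/2-s}}+\|\theta\|_{\cC_TH^{-2\al}}\,.$$
Since $2\al<\frac12$, case $(b)$ of Lemma~\ref{lem:duhamel} applies with $r=2$.

\smallskip

\noindent\textbf{Bound on the quadratic term.}
Define $a$ and $b$ by
$$\frac1a=s+(1-2s)\frac d8\,,\qquad\frac1b=s+\frac{1-2s}4\,.$$
By \eqref{eq:interp}, $\|f\|_{L^b}\lesssim\|f\|_{H^{1/2-s}}^{2s}\|f\|_{\cW^{-s,4}}^{1-2s}$. H\"older's inequality then yields $\|\rho v\|_{L^a_TL^b}\lesssim\|v\|_{Y_s(T)}$, and so
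$$\|\rho v\cdot\overline{\rho w}\|_{L_T^{a/2}L^{b/2}}\lesssim\|v\|_{Y_s(T)}\|w\|_{Y_s(T)}\,.$$
Define $(p,q)$ by $\frac1p=\frac{ds}2$ and $\frac1q=\frac12-s$. This pair is admissible, because $ds<\frac{d(4-d)}8\le\frac12$. Moreover $q'=\frac b2$ and, by \eqref{eq:s},
$$\frac1{p'}-\frac2a=1-\frac d4-2s>0\,.$$
Hence case $(a)$ of Lemma~\ref{lem:duhamel} applies with $r=\frac a2$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:rough}}
Set $\Theta_n:=(\rho\Psi_n,\rho^2\Psi_n^{(2)})$ and $\Theta_\infty:=(\rho\Psi,\rho^2\Psi^{(2)})$. We work on the event of probability one given by Propositions~\ref{prop:psi} and~\ref{prop:wick}. It does not depend on $\phi$, and on it $\Theta_n\to\Theta_\infty$ in $\cE(1)$.

Take $X(T):=Y_s(T)$. Then $S\phi\in X(1)$ by \eqref{eq:free}. Estimate \eqref{eq:key} holds for $R\ge1$, by \eqref{eq:key2} and the embedding $Y_0(T)\subset Y_s(T)$. The argument of Section~\ref{sec:fixed} therefore provides $T_0>0$ and unique solutions $v_n\in Y_s(T_0)$, $1\le n\le\infty$, with $v_n\to v_\infty$ in $Y_s(T_0)$.

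One more application of \eqref{eq:key2} shows that $v_\infty-S\phi\in Y_0(T_0)\subset\cC_{T_0}L^2$, and that $v_n-v_\infty\to0$ in this space. This proves $(i)$ for $u:=\Psi+v_\infty$. Item $(ii)$ follows from Proposition~\ref{prop:psi} and the identity $u_n-u=(\Psi_n-\Psi)+(v_n-v_\infty)$. \qed

\section{Appendix}

\subsection{Proof of Lemma~\ref{lem:comm}}
For $y>0$ and $0\le\sigma\le1$ we have $|y^\sigma-1|\le|y-1|$. Taking $y=\jb{\eta}/\jb{\tilde\eta}$, we get
$$\big|\jb{\eta}^\sigma-\jb{\tilde\eta}^\sigma\big|\le|\eta-\tilde\eta|\,\jb{\tilde\eta}^{\sigma-1}\,.$$
The Fourier transform of $J^\sigma(\chi f)-\chi J^\sigma f$ is thus bounded pointwise by a constant times the convolution of $|\eta||\widehat\chi(\eta)|\in L^1$ with $\jb{\eta}^{\sigma-1}|\widehat f(\eta)|\in L^2$. Young's inequality concludes the proof. \qed

\subsection{Proof of Lemma~\ref{lem:smooth}}
For the first term we use the change of variables found in~\cite{KPV}. By density, we may assume that $\widehat f$ has compact support. The frequencies $|\eta|\le1$ are handled by the unitarity of $S_t$. We split the other frequencies into $2d$ regions, according to which of the numbers $\pm\eta_j$ is largest. By symmetry, we may then assume that $\widehat f$ is supported in $\{\eta_1\ge\jb{\eta}/\sqrt{2d}\}$.

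Write $x=(x_1,x')$ and $\eta=(\eta_1,\eta')$. On this region the map $\eta\mapsto(|\eta|^2,\eta')$ is injective, with Jacobian $2\eta_1$. We make this change of variables in
$$J^{1/2}S_tf(x)=(2\pi)^{-d}\int e^{it|\eta|^2+ix\cdot\eta}\jb{\eta}^{1/2}\widehat f(\eta)\,d\eta$$
and apply Plancherel's theorem in $(t,x')$. For every $x_1$, we obtain
$$\int_{\R\times\R^{d-1}}|J^{1/2}S_tf(x_1,x')|^2\,dt\,dx'=(2\pi)^{-d}\int\frac{\jb{\eta}}{2\eta_1}\,|\widehat f(\eta)|^2\,d\eta\lesssim\|f\|_{L^2}^2\,.$$
Integrating over $x_1$ in a bounded interval gives $\|\chi J^{1/2}Sf\|_{L^2_TL^2}\lesssim\|f\|_{L^2}$.

Now let $f\in L^2$ be arbitrary. The above bound and Lemma~\ref{lem:comm} give $\|\chi Sf\|_{L^2_TH^{1/2}}\lesssim\|f\|_{L^2}$. For $0<\sigma<\frac12$, we raise the interpolation inequality
$$\|\chi S_tf\|_{H^\sigma}\lesssim\|\chi S_tf\|_{H^{1/2}}^{2\sigma}\|f\|_{L^2}^{1-2\sigma}$$
to the power $1/\sigma$ and integrate in time. \qed

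\end{document}
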